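\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The golden ratio bound for free products]{A short proof of the golden ratio bound for the growth of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bucher and Talambutsa that every free product other than $C_2*C_2$ and $C_2*C_3$ has exponential growth rate at least $(1+\sqrt5)/2$. We turn the growth series into a probability measure on the Bass--Serre tree and compare the masses of disjoint translates of a branch. The same estimate yields Mann's lower bound for amalgamated products, which is attained by $\mathrm{PGL}(2,\mathbb Z)$.
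\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite generating set of a group $G$, and write $|g|$ for the length of a shortest word over $S\cup S^{-1}$ representing $g\in G$. The \emph{exponential growth rate} of the pair $(G,S)$ and the \emph{minimal growth rate} of $G$ are
$$\omega(G,S)=\lim_{n\to\infty}\bigl(\#\{g\in G : |g|\le n\}\bigr)^{1/n}
\qquad\text{and}\qquad \Omega(G)=\inf_S\omega(G,S).$$
We write $C_k$ for the cyclic group with $k$ elements and $\varphi=(1+\sqrt5)/2$ for the golden ratio.

Apart from the infinite dihedral group $C_2*C_2$, all nontrivial free products satisfy $\Omega(G)>1$, by work of Bucher and de la Harpe \cite{BH}. Mann \cite{Mann} showed that the least value is $\Omega(C_2*C_3)=\sqrt2$, computed $\Omega(C_2*C_4)=\varphi$, and asked whether any value in between occurs. Bucher and Talambutsa proved that none does.

\begin{thm}[Bucher--Talambutsa, Theorem 1 in \cite{BT}]\label{thm:free}
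Let $A$ and $B$ be nontrivial finitely generated groups. Then $\Omega(A*B)\ge\varphi$, unless $A*B$ is isomorphic to $C_2*C_2$ or to $C_2*C_3$.
\end{thm}

Most cases of this theorem also follow from the $\ell^2$-Betti number inequality of Lyons, Pichot and Vassout \cite{LPV}, but that inequality falls short for $C_2*B$ when $B$ has order $4$ or $5$. The only proof of the whole statement that we know of is the one in \cite{BT}. It rests on fifteen preparatory statements. It determines the subgroup generated by an elliptic and a hyperbolic element, studies nonstandard generating sets of $C_m*C_n$, and counts words by linear recurrences in a series of cases.

The proof given here needs none of these three steps. If $\omega(G,S)<\varphi$, then the series $\sum_g t^{|g|}$ converges for some $t>1/\varphi$. It defines a probability measure on the Bass--Serre tree, and the image of a set under a generator has at least $t$ times the mass of that set. We apply this observation twice: to a pair of axes (Lemma~\ref{lem:axes}), and to the leaves of the tree spanned by the fixed points of the generators (inequality~\eqref{eq:leaves}). The only results quoted are the existence of the Bass--Serre tree and of the axis of a hyperbolic automorphism.

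Several ideas come from earlier work. The measure is the one from which Patterson's construction \cite{Patterson} starts, and Culler and Shalen \cite{CS} combined such measures with actions on trees to estimate Margulis numbers. Lemma~\ref{lem:axes} is a weighted form of the ping-pong argument of \cite{BH}. Applying it to a hyperbolic element and a conjugate is Mann's idea (\cite[Proposition 8]{Mann}, see the remark in \cite[Section 5]{BT}). From \cite[Section 4]{BT} we keep the distinction between hyperbolic and elliptic generators, and the idea of forming from three elliptic generators two hyperbolic elements whose product is short. Inequality~\eqref{eq:leaves} is modelled on the classical formula for the growth series of a free product \cite[Chapter VI]{dlH}, which was recently used in \cite{FKT} to find small growth rates of free groups.

Amalgamated products require almost no further work. Let $\alpha\approx1.3247$ be the real number with $\alpha^3=\alpha+1$.

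\begin{thm}[Mann, Theorem 2 in \cite{Mann}]\label{thm:amalgam}
Every finitely generated amalgamated product $G=A*_CB$ with $([A:C]-1)([B:C]-1)\ge2$ satisfies $\Omega(G)\ge\alpha$.
\end{thm}

In the last section we recall why both bounds are sharp. This includes the equality $\Omega(\mathrm{PGL}(2,\mathbb Z))=\alpha$ of \cite{BT}.

\section{Growth series as a measure}

Adding inverses to $S$ and deleting the identity does not change any length, so we assume that $S=S^{-1}$ and $1\notin S$. Fix a number $t$ with $0<t<1/\omega(G,S)$; in particular $t<1$. For $P\subset G$ put
$$W(P)=\sum_{g\in P}t^{|g|}.$$
By the root test, $W(G)$ is finite. If $G$ acts on a set $T$ with a base point $o$, we obtain a probability measure, defined on all subsets $X\subset T$, by setting
$$\mu(X)=\frac{W(\{g\in G : go\in X\})}{W(G)}.$$

\begin{lem}\label{lem:packing}
Let $X,Y\subset T$ and $P\subset G$. If the translates $gX$, for $g\in P$, are pairwise disjoint and contained in $Y$, then $W(P)\,\mu(X)\le\mu(Y)$.
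\end{lem}

\begin{proof}
Since $t^{|gh|}\ge t^{|g|}t^{|h|}$ for all $h\in G$, we have $\mu(gX)\ge t^{|g|}\mu(X)$. Sum over $g\in P$.
\end{proof}

\section{The action on the Bass--Serre tree}

Let $G=A*_CB$, where $C$ is a proper subgroup of both factors. By \cite[I.4.1]{Serre}, the group $G$ acts without inversions on a tree $T$, transitively on the edges. The vertex stabilizers are the conjugates of $A$ and $B$, the edge stabilizers are the conjugates of $C$, and the vertices have degrees $[A:C]$ and $[B:C]$. Thus $G$ fixes no vertex, and it preserves no line unless $T$ is itself a line, which happens only when both indices equal $2$.

We regard $T$ as a metric space. A \emph{branch} at a vertex $v$ is a connected component of $T\setminus\{v\}$. The \emph{projection} onto a subtree sends each point of $T$ to the nearest point of that subtree. As the base point $o$ we take the midpoint of an edge. Every branch then meets the orbit of $o$, and so has positive mass.

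An element $g\in G$ either fixes a vertex, and is called \emph{elliptic}, or acts as a nontrivial translation on a line, and is called \emph{hyperbolic} \cite[I.6.4]{Serre}. In the second case the line is unique. It is the \emph{axis} $L_g$, and we orient it in the direction of translation. The following fact is standard (compare \cite[I.6.5]{Serre}).

\begin{lem}\label{lem:product}
Suppose that $C$ is trivial. If $x\neq1$ fixes a vertex $p$ and $y\ne1$ fixes a vertex $q\ne p$, then $xy$ is hyperbolic, and $L_{xy}$ passes through $y^{-1}p,\ q,\ p,\ xq$ in this order.
\end{lem}

\begin{proof}
Since $x$ and $y$ fix no edge, the path made of $[y^{-1}p,q]$, $[q,p]$ and $[p,xq]$ does not backtrack. The element $xy$ maps the first of these segments onto the third, respecting their directions. Hence the segments $(xy)^n[y^{-1}p,p]$, for $n\in\mathbb Z$, join without backtracking into a line, which $xy$ translates.
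\end{proof}

\subsection*{Pairs of axes}
Call two hyperbolic elements $a,b$ \emph{coherent} if their axes do not traverse any edge in opposite directions. As $L_a\cap L_b$ is connected, the two orientations agree either on all common edges or on none. In particular, $a$ is always coherent with $b$ or with $b^{-1}$.

\begin{lem}\label{lem:axes}
If $a,b\in G$ are coherent hyperbolic elements and $L_a\ne L_b$, then
$$\sum_{i,j\ge1}t^{|a^ib^j|}\le1.$$
\end{lem}

\begin{proof}
If the axes are disjoint, let $u\in L_a$ and $w\in L_b$ be the ends of the shortest path between them. If they meet, their intersection is a vertex, a segment or a ray. Replacing $(a,b)$ by $(b^{-1},a^{-1})$ reverses both axes and does not change the sum, so we may assume that the intersection has a last vertex, and we call it $u=w$.

Let $X$ be the branch at $u$ into which $L_a$ continues, and $Y$ the branch at $w$ into which $L_b$ continues. Consider the projection onto $L_a$, which commutes with $a$. The branch $X$ consists of the points that project strictly after $u$. The branch $Y$ misses $L_a$ and projects to $u$, so $a^iY$ projects to $a^iu$. Hence the sets $a^iY$, for $i\ge1$, are pairwise disjoint and lie in $X$. By symmetry the sets $b^jX$, for $j\ge1$, are pairwise disjoint and lie in $Y$. Therefore the sets $a^ib^jX$ are pairwise disjoint and lie in $X$. Apply Lemma~\ref{lem:packing} and divide by $\mu(X)>0$.
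\end{proof}

\begin{lem}\label{lem:hyperbolic}
Suppose that $T$ is not a line. If $G$ contains a hyperbolic element $h$ with $|h|\le k$, then $t^k+t^{k+1}\le1$.
\end{lem}

\begin{proof}
Some $s\in S$ satisfies $sL_h\ne L_h$. Choose the sign so that $b=sh^{\pm1}s^{-1}$, whose axis is $sL_h$, is coherent with $h$. Since $h^ib^j=h^ish^{\pm j}s^{-1}$ has length at most $k(i+j)+2$, Lemma~\ref{lem:axes} gives
\[
1\ge\sum_{i,j\ge1}t^{k(i+j)+2}=\left(\frac{t^{k+1}}{1-t^k}\right)^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:free}}

Suppose that $G=A*B$ is not isomorphic to $C_2*C_2$, so that $T$ is not a line, and that $\omega(G,S)<\varphi$. We must show that $G\cong C_2*C_3$. Choose $t$ with $1/\varphi<t<1/\omega(G,S)$. Then
$$t+t^2>1\qquad\text{and}\qquad 1+t>\varphi .$$

By Lemma~\ref{lem:hyperbolic} with $k=1$, every element of $S$ is elliptic. Edge stabilizers are trivial, so every element of $S$ fixes exactly one vertex. Let $K$ be the smallest subtree containing these vertices. It is finite, and it is not a point because $G$ fixes no vertex. So $K$ has at least two leaves, and by minimality each leaf is fixed by an element of $S$.

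\subsection*{The leaves of $K$}
For a leaf $p$, let $H_p\neq1$ be the subgroup generated by the elements of $S$ that fix $p$, and let $X_p$ be the branch at $p$ containing $K\setminus\{p\}$. The group $H_p$ permutes the branches at $p$ freely, so Lemma~\ref{lem:packing} gives $\mu(X_p)\le1/W(H_p)$. The complement $T\setminus X_p$ consists of the points whose projection onto $K$ is $p$. These complements are therefore pairwise disjoint, and adding their masses we obtain
\begin{equation}\label{eq:leaves}
\sum_{p\text{ a leaf of }K}\left(1-\frac1{W(H_p)}\right)\le1 .
\end{equation}

If $H_p$ has order at least $3$, it contains two elements of $S$, because $S=S^{-1}$. If it has order at least $4$ (possibly infinite), it contains a third nontrivial element of length at most $2$, because its Cayley graph is connected. This gives the following bounds.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
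\text{order of }H_p & W(H_p) & 1-1/W(H_p)\\ \hline
2 & 1+t>\varphi & >\varphi^{-2}\\
3 & 1+2t>2 & >1/2\\
\ge4 & \ge1+2t+t^2>\varphi^2 & >\varphi^{-1}
\end{array}
$$
Every term of \eqref{eq:leaves} exceeds $\varphi^{-2}>1/3$, so $K$ has exactly two leaves and is a segment $[p,r]$. Since $\varphi^{-2}+\varphi^{-1}=1$, neither $H_p$ nor $H_r$ has order $4$ or more. They cannot both have order $3$, as both terms would exceed $1/2$. After exchanging $p$ and $r$ if necessary, we conclude that $S$ consists of an involution $x$ fixing $p$, of elements $z^{\pm1}$ of order $2$ or $3$ fixing $r$, and possibly of elements fixing interior vertices of $[p,r]$.

\subsection*{The interior of $K$}
Suppose that some $y\in S$ fixes an interior vertex $q$. Let $e\ne f$ be the edges at $q$ leading towards $p$ and $r$ respectively, and put $a=xy$ and $b=y^{-1}z$. By Lemma~\ref{lem:product} these elements are hyperbolic. The axis $L_a$ arrives at $q$ along $y^{-1}e$ and leaves along $e$, while $L_b$ arrives along $f$ and leaves along $y^{-1}f$. Since $e\ne f$, neither axis leaves $q$ along the edge by which the other arrives, so $a$ and $b$ are coherent. In the word $a^ib^j$ one pair $yy^{-1}$ cancels, whence
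$$\sum_{i,j\ge1}t^{|a^ib^j|}\ge\sum_{i,j\ge1}t^{2i+2j-2}=\left(\frac{t}{1-t^2}\right)^2>1 .$$
Lemma~\ref{lem:axes} now forces $L_a=L_b$. Being coherent, $a$ and $b$ translate this line in the same direction, so it is also the axis $L$ of $ab=xz$.

We have shown that $L_{xy}=L$ for every $y\in S$ fixing an interior vertex. This applies to $y^{-1}$ as well as to $y$, and the identity $x(xy)x^{-1}=(xy^{-1})^{-1}$ then gives $xL=L$. So $L$ is preserved by $x$, by $xz$ and by all the elements $xy$. Together they generate $G$, which preserves no line. Hence no such $y$ exists, and $G=\langle x,z\rangle$.

\medskip

Each of $x,z$ is conjugate into a factor, and the retraction of $G$ onto either factor kills all conjugates of the other. Both retractions are nontrivial, so one of $x,z$ is conjugate into $A$ and the other into $B$. The retractions thus exhibit one factor as a nontrivial quotient of $\langle x\rangle\cong C_2$, and the other as a nontrivial quotient of $\langle z\rangle$, which is $C_2$ or $C_3$. As $G\not\cong C_2*C_2$, we get $G\cong C_2*C_3$. \qed

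\section{Proof of Theorem \ref{thm:amalgam}}

The hypothesis says that $C$ is proper in both factors and that $T$ is not a line. We use a lemma of Serre \cite[I.6.5, Corollary 2]{Serre}: if a group generated by a finite set $S$ acts on a tree without inversions, and if $s$ and $ss'$ are elliptic for all $s,s'\in S$, then the group fixes a vertex. It shows that $G$ has a hyperbolic element of length at most $2$. By Lemma~\ref{lem:hyperbolic}, every positive $t<1/\omega(G,S)$ satisfies $t^2+t^3\le1$, that is, $t\le1/\alpha$. Hence $\omega(G,S)\ge\alpha$. \qed

\section{Examples}

The examples below, taken from \cite{Mann} and \cite{BT}, show that neither bound can be improved. Only upper estimates are needed, and $\omega(G,S)\le1/t$ whenever $0<t<1$ and $\sum_g t^{|g|}$ converges.

Let $G=C_2*B$, where $B$ is $C_4$ or $C_2\times C_2$, with the standard generators of the factors. The nontrivial elements of $B$ have lengths $1,1,2$. Summing over alternating words, we see that the growth series converges when $t(2t+t^2)<1$, that is, when $t<1/\varphi$. So $\Omega(G)=\varphi$ by Theorem~\ref{thm:free}.

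\begin{prop}[Bucher--Talambutsa \cite{BT}]
We have $\Omega(\mathrm{PGL}(2,\mathbb Z))=\alpha$.
\end{prop}

\begin{proof}
By \cite[formula 7.24]{CM}, the group has the presentation
$$\langle a,b,c\mid a^2=b^2=c^2=(ab)^2=(ac)^3=1\rangle .$$
It is thus the amalgamated product of $\langle a,b\rangle$, of order $4$, and $\langle a,c\rangle$, of order $6$, over $\langle a\rangle$. Theorem~\ref{thm:amalgam} gives the lower bound.

For the upper bound we follow \cite{BT} and represent each element by a shortest word in $a,b,c$ with as few letters $c$ as possible. Its maximal subwords without $c$ can be taken from the list $1,a,b,ab$. Since $c^2=1$ and $cac=aca$, only $b$ or $ab$ can stand between two consecutive letters $c$. Therefore
$$\sum_g t^{|g|}\le(1+t)^2+t(1+t)^4\sum_{n\ge0}(t^2+t^3)^n,$$
which is finite for $t<1/\alpha$.
\end{proof}

\end{document}
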